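\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stochastic Burgers equation: a short proof]{A short proof of global solvability for the multidimensional stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brze\'zniak, Goldys and Neklyudov showed that the viscous stochastic Burgers equation on $\T^d$ or $\R^d$ has a unique global strong solution for every initial condition in $L^p$, $p>d$. We give a short proof which treats both domains at once and needs two fewer derivatives of the force and of the noise. It rests on one contraction, whose time step is controlled by the supremum norm, and on a maximum principle read off from the Duhamel formula. The two a priori estimates displayed in the original statement do not hold as printed. We give counterexamples and prove corrected estimates.
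\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of global existence and uniqueness for the problem
\begin{equation}\label{eq:burgers}
\left\{\begin{array}{ll}
du=\big(\nu\Delta u+(u\cdot\nabla)u+f\big)\,dt+g\,dW_t,&t\in(0,T],\ x\in\OO,\\
u(0,x)=u_0(x),&x\in\OO.
\end{array}\right.
\end{equation}
Here $\OO$ is the torus $\T^d=\R^d/2\pi\mathbb Z^d$ or the space $\R^d$, the unknown $u$ takes values in $\R^d$, the viscosity $\nu$ is positive, and $W$ is a cylindrical Wiener process. None of the data is required to be a gradient.

For the physical background we refer to the survey \cite{BK}, and for the one dimensional theory to \cite{DDT}. Potential solutions can be studied by the transformation of Hopf \cite{Hopf} and Cole \cite{Cole}. For general solutions the basic tool is the maximum principle of Kiselev and Ladyzhenskaya \cite{KL}; see \cite{PR} for a discussion of a gap in their existence proof.

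The theorem that concerns us is due to Brze\'zniak, Goldys and Neklyudov \cite[Theorems 4.1 and 4.3]{BGN}, who built on the deterministic paper \cite{GN}. It says that \eqref{eq:burgers} has a unique global strong solution for every $u_0\in L^p(\OO,\R^d)$, $p>d$. Their proof applies an abstract theorem of Weissler \cite{Weissler} twice, shows that the solution is strong, raises its regularity further, and establishes a blow-up criterion in $L^p$. It then uses the classical parabolic maximum principle and, on $\R^d$, an $L^p$ energy inequality.

Other approaches have been found for other classes of data. For the deterministic equation, Pooley and Robinson \cite{PR} combine Galerkin approximations on $\T^3$, a bootstrap to classical solutions and an $H^1$ estimate, while Unterberger \cite{Unt} treats regular bounded data by Schauder estimates. Ohashi and Shamarova \cite{OS} construct classical solutions from forward-backward stochastic equations. Linear multiplicative noise on $\T^3$ is studied in \cite{DGWZ} and \cite{BDZZ}; in the latter paper the maximum principle is justified through a regularized system.

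In Theorem \ref{thm:main} we prove the existence and uniqueness statements of \cite{BGN} in full, under weaker assumptions on $f$ and $g$, and with uniqueness among all mild solutions. The two theorems of \cite{BGN} also display one a priori estimate each. We do not prove these in their printed form, because in that form they are false (Section \ref{sec:est}). Theorem \ref{thm:main} contains corrected estimates of the same type, including one that is uniform in $\nu$ for bounded initial conditions. The Beale--Kato--Majda type result and the inviscid limit of \cite{BGN} are not considered here.

Our proof is based on two observations. First, we take as the unknown the nonlinear term itself, in the space $L^1(0,\tau;L^p)$ where the definition of a solution places it. The resulting contraction works on a time interval determined by either $|u_0|_{L^p}$ or $|u_0|_{L^\infty}$, and in both cases it carries the $L^p$ norm along. Second, the maximum principle follows from the Duhamel formula and the vanishing of a first derivative at a maximum. Thus one step is made with the $L^p$ norm, and the remaining steps, all of equal length, with the $L^\infty$ norm. The $L^p$ estimate comes from counting the steps. No higher regularity, blow-up criterion or energy inequality is needed.

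The individual tools are classical. As in \cite{DDT,BGN}, we subtract the Ornstein--Uhlenbeck process, and we work with mild solutions in the manner of \cite{FK,Weissler}. An existence time depending only on the supremum norm goes back to Leray \cite{Leray}; for a recent use with the vector Burgers equation see \cite{Zhao}. Contracting in one norm on a ball of another is a device of Kato \cite{Kato}. The proof of Lemma \ref{lem:max} adapts the supporting hyperplane argument of Weinberger \cite{Wein}, Hamilton's way of differentiating a maximum \cite{Ham}, and the invariance arguments for mild solutions in \cite{Martin}. What is offered here is the way these tools are combined.

\section{Setting of the problem and preliminary facts}

We fix $p>d\ge1$. We write $\LL^q=L^q(\OO,\R^d)$, with norm $|\cdot|_q$, and $\HH^{n,q}=H^{n,q}(\OO,\R^d)$. Vectors are measured in the Euclidean norm and Jacobian matrices in the operator norm. Put
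\[
F(u)=(u\cdot\nabla)u,\qquad S_t=e^{\nu t\Delta}.
\]
Unless stated otherwise, constants $C$ depend only on $d$, $p$ and $\nu$.

Let $Y$ be the Banach space of $C^1$ vector fields on $\OO$ for which
\[
|h|_Y=\max\big\{|h|_{2p},\ |\nabla h|_{2p},\ |h|_\infty,\ |\nabla h|_\infty\big\}<\infty .
\]
Both $\HH^{2,p}$ and $\HH^{2,2p}$ embed into $Y$ by the Sobolev theorem. The H\"older inequality gives
\begin{equation}\label{eq:bil}
|(a\cdot\nabla)b|_q\le|a|_Y|b|_Y,\qquad q\in\{p,\infty\}.
\end{equation}

We quote two results about linear equations. Part (i) of the first is the Young inequality for the heat kernel, and part (ii) is \cite[Theorem 4.3.1]{Lun} for the analytic semigroup $(S_t)$ on $\LL^p$.

\begin{proposition}\label{prop:heat}
{\rm(i)} For $1\le a\le b\le\infty$, $m\in\{0,1,2\}$ and $t>0$,
\begin{equation}\label{eq:heat}
|S_th|_a\le|h|_a,\qquad
|\nabla^mS_th|_b\le C\min(t,1)^{-\frac m2-\frac d2\left(\frac1a-\frac1b\right)}|h|_a .
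\end{equation}
{\rm(ii)} If $h\in\LL^p$ and $\varphi:[s,s']\to\LL^p$ is H\"older continuous, then
\begin{equation}\label{eq:D}
D(h,\varphi)(t):=S_{t-s}h+\int_s^tS_{t-\sigma}\varphi(\sigma)\,d\sigma
\end{equation}
belongs to $C^1((s,s'];\LL^p)\cap C((s,s'];\HH^{2,p})$ and solves $w'=\nu\Delta w+\varphi$ on $(s,s']$.
\end{proposition}

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions and carry a cylindrical Wiener process $W$ on a separable Hilbert space $H$. For a Banach space $E$, let $\gamma(H,E)$ be the space of $\gamma$-radonifying operators, and $M^q(E)$ the space of progressively measurable processes in $L^q(\Omega\times(0,T);E)$. The Ornstein--Uhlenbeck process is
\[
z(t)=\int_0^tS_{t-s}f(s)\,ds+\int_0^tS_{t-s}g(s)\,dW_s .
\]
For the next result see \cite[Corollary 3.5]{Brz}, and also \cite[Theorem 7.2]{Kry} in the case of $\R^d$.

\begin{theorem}\label{thm:OU}
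Let $q>2$, $n\in\mathbb Z$, $f\in M^q(\HH^{n-1,q})$ and $g\in M^q(\gamma(H,\HH^{n,q}))$. Then $z$ has a version with paths in $C^\theta([0,T];\HH^{n,q})$ for some $\theta>0$.
\end{theorem}

We will use it with $q=2p$ and $n=2$, so that the paths of $z$ lie in $C^\theta([0,T];Y)$.

\begin{definition}\label{def:sol}
Let $I=[s,s']\subset[0,T]$ and $v\in C(I;\LL^p)$. Put $u=v+z$ and suppose that $F(u)\in L^1(I;\LL^p)$. We call $v$ a mild solution on $I$ if $v=D(v(s),F(u))$. We call it a strong solution on $I$ if $v\in C^1((s,s'];\LL^p)$ and
\[
v(t)\in\HH^{2,p},\qquad v'(t)=\nu\Delta v(t)+F(u(t)),\qquad t\in(s,s'].
\]
A progressively measurable $\LL^p$-valued process $u$ is a global mild (strong) solution of \eqref{eq:burgers} if, almost surely, $v=u-z$ is a mild (strong) solution on $[0,T]$ with $v(0)=u_0$.
\end{definition}

A strong solution is mild, as one sees by differentiating $\sigma\mapsto S_{t-\sigma}v(\sigma)$. By the semigroup property, mild solutions can be restricted to subintervals and joined end to end.

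\begin{remark}\label{rem:z}
The definition of a solution in \cite{BGN} includes the requirement that $z\in L^\infty(0,T;\LL^p)$ a.s., and we keep it as a standing assumption. On the torus it is automatic. On $\R^d$, for $p>2$, it follows by Theorem \ref{thm:OU} from the standing assumptions $f\in M^p(\HH^{-1,p})$ and $g\in M^p(\gamma(H,\LL^p))$ of \cite{BGN}. In both cases $z$, and hence $u$, is continuous in $\LL^p$. We use the requirement only to conclude that $u$ is $\LL^p$-valued once $v$ is.
\end{remark}

\section{Local solutions of the stochastic Burgers equation}

Until the last step of the proof of Theorem \ref{thm:main}, we fix $u_0\in\LL^p$ and a path $z\in C^\theta([0,T];Y)$, and put
\[
Z=\sup_{t\le T}|z(t)|_Y,\qquad \Lambda=\int_0^T|\nabla z(t)|_\infty\,dt .
\]
On an interval $I=[s,s+\tau]$ with $\tau\le1$ we write $\|\varphi\|_q=\int_I|\varphi(t)|_q\,dt$. For $w=D(h,\varphi)$, where $h\in\LL^p$ and $\varphi\in L^1(I;\LL^p)$, put $N_q(w)=|h|_q+\|\varphi\|_q$. Such a function $w$ is continuous in $\LL^p$. Since $p>d$, the function $t^{-\frac12-\frac d{2p}}$ is integrable at zero, so \eqref{eq:heat} and the Fubini theorem give, for $q\in\{p,\infty\}$,
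\begin{equation}\label{eq:lin}
\sup_I|w|_q\le N_q(w),\qquad
\|\nabla w\|_q\le C\tau^{\frac12}N_q(w),\qquad
\|\nabla w\|_\infty\le C\tau^{\frac12-\frac d{2q}}N_q(w).
\end{equation}

\begin{proposition}\label{prop:local}
There is $\eps=\eps(d,p,\nu)\in(0,\frac14]$ with the following property. Let $r\in\{p,\infty\}$, $K\ge\max(1,Z)$ and $R=K^{1-d/r}$. Let $h\in\LL^p$ satisfy $|h|_r\le R$, and let $I=[s,s+\tau]\subset[0,T]$ with $\tau\le\eps K^{-2}$. Then there is exactly one mild solution on $I$ with $v(s)=h$ and $\|F(u)\|_r\le R$. It satisfies
\begin{equation}\label{eq:double}
\sup_I|v|_p\le2\big(|h|_p+\|F(z)\|_p\big).
\end{equation}
\end{proposition}

\begin{proof}
The set $B=\{\varphi\in L^1(I;\LL^p):\|\varphi\|_r\le R\}$ is closed in $L^1(I;\LL^p)$ by the Fatou lemma. The solutions in question correspond to the fixed points in $B$ of the map
\[
\Phi(\varphi)=F\big(D(h,\varphi)+z\big).
\]
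Let $\varphi\in B$ and $v=D(h,\varphi)$, so that $N_r(v)\le2R$. For $q\in\{p,r\}$ and any $w$ of the form \eqref{eq:D}, the bounds \eqref{eq:lin} give
\begin{align*}
\|(w\cdot\nabla)v\|_q+\|(v\cdot\nabla)w\|_q&\le CR\tau^{\frac12-\frac d{2r}}N_q(w),\\
\|(w\cdot\nabla)z\|_q+\|(z\cdot\nabla)w\|_q&\le CZ\tau^{\frac12}N_q(w).
\end{align*}
Here $(w\cdot\nabla)v$ is estimated by $\sup_I|w|_q\,\|\nabla v\|_\infty$. The term $(v\cdot\nabla)w$ is estimated by $\sup_I|v|_p\,\|\nabla w\|_\infty$ if $r=p$, and by $\sup_I|v|_\infty\|\nabla w\|_q$ if $r=\infty$. Since $R\tau^{\frac12-\frac d{2r}}\le\eps^{\frac12-\frac d{2r}}$ and $Z\tau^{\frac12}\le\eps^{\frac12}$, we can fix $\eps$ so that each of the four terms on the left is at most $\frac18N_q(w)$.

Taking $w=v$, we get
\begin{equation}\label{eq:inv}
\|\Phi(\varphi)\|_q\le\tfrac38N_q(v)+\|F(z)\|_q .
\end{equation}
By \eqref{eq:bil}, $\|F(z)\|_q\le\tau Z^2\le\frac14\le\frac R4$. Hence \eqref{eq:inv}, with $q=p$ and $q=r$, shows that $\Phi(B)\subset B$. Next let $\tilde\varphi\in B$, $\tilde v=D(h,\tilde\varphi)$ and $w=v-\tilde v=D(0,\varphi-\tilde\varphi)$. Then
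\[
\Phi(\varphi)-\Phi(\tilde\varphi)=(v\cdot\nabla)w+(w\cdot\nabla)\tilde v+(z\cdot\nabla)w+(w\cdot\nabla)z,
\]
so $\|\Phi(\varphi)-\Phi(\tilde\varphi)\|_p\le\frac12\|\varphi-\tilde\varphi\|_p$. Thus $\Phi$ has a unique fixed point in $B$. At that point \eqref{eq:inv} gives $N_p(v)\le|h|_p+\frac38N_p(v)+\|F(z)\|_p$, which implies \eqref{eq:double}.
\end{proof}

\begin{corollary}\label{cor:uniq}
Two mild solutions on $[0,T']$ with the same initial value coincide.
\end{corollary}

\begin{proof}
Take $r=p$ and $K$ so large that $R$ bounds $\sup_{[0,T']}|v|_p$ and $\int_0^{T'}|F(u)|_p\,dt$ for both solutions. Apply Proposition \ref{prop:local} on consecutive intervals.
\end{proof}

\begin{lemma}\label{lem:reg}
A mild solution $v$ on $[0,T']$ is strong. Moreover, $v:(0,T']\to Y$ and $F(u):(0,T']\to\LL^\infty$ are continuous.
\end{lemma}

\begin{proof}
In this proof constants may also depend on $v$, $z$ and $T$. Put $\beta=\frac12+\frac d{2p}<1$ and decrease $\theta$ so that $\beta+\theta<1$. Since $v$ is bounded in $\LL^p$, the integrable function $y(t)=|F(u(t))|_p$ satisfies $y\le C(1+|\nabla v|_\infty+|\nabla v|_p)$. By the Duhamel formula and \eqref{eq:heat},
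\[
y\le k+k*y\quad\text{a.e.},\qquad\text{where } k(t)=Ct^{-\beta}
\]
and $*$ is convolution on $(0,\infty)$. Iterating as in \cite[Lemma 7.1.1]{Henry}, we get $y\le k+\dots+k^{*n}+k^{*n}*y$. The kernel $k^{*n}(t)=C_nt^{n(1-\beta)-1}$ is bounded on $(0,T]$ for large $n$. Hence $y(t)\le Ct^{-\beta}$ a.e.

By \eqref{eq:heat}, the operators $S_t$ and $\partial_tS_t=\nu S_{t/2}\Delta S_{t/2}$ map $\LL^p$ to $Y$ with norms at most $Ct^{-\beta}$ and $Ct^{-\beta-1}$ for $t\le T$. So $S_{t+\delta}-S_t$ has norm at most $C\min(t^{-\beta},\delta t^{-\beta-1})\le C\delta^\theta t^{-\beta-\theta}$. Fix $a>0$. The Duhamel formula started at time $a$ shows that $v(t)\in Y$ for $t>a$ and that, for $2a\le t<t+\delta\le T'$,
\[
|v(t+\delta)-v(t)|_Y\le C_a\Big(\delta^\theta+\delta^\theta\int_a^t(t-\sigma)^{-\beta-\theta}d\sigma+\int_0^\delta\sigma^{-\beta}d\sigma\Big)\le C_a'\delta^\theta .
\]
Thus $v$ and $u=v+z$ are locally H\"older continuous from $(0,T']$ to $Y$. By \eqref{eq:bil}, $F(u)$ is locally H\"older continuous from $(0,T']$ to $\LL^p\cap\LL^\infty$. It remains to apply Proposition \ref{prop:heat}(ii) on the intervals $[a,T']$.
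\end{proof}

\section{Global solutions of the stochastic Burgers equation}

We can now state the main result, which covers both domains.

\begin{theorem}\label{thm:main}
Let $\OO=\T^d$ or $\OO=\R^d$, and let $p>d$. Assume that $u_0$ is an $\mathcal F_0$-measurable $\LL^p$-valued random variable, $f\in M^{2p}(\HH^{1,2p})$ and $g\in M^{2p}(\gamma(H,\HH^{2,2p}))$. Then \eqref{eq:burgers} has a global strong solution $u$, and every global mild solution coincides with it almost surely. Put
\[
L=1+|u_0|_p^{\frac p{p-d}}+Z .
\]
Almost surely, for all $0\le s\le t\le T$,
\begin{align}
|u(t)-z(t)|_p&\le4\Big(|u_0|_p+|F(z)|_{L^1(0,t;\LL^p)}\Big)\exp\big(CtL^2e^{2\Lambda}\big),\label{eq:Lp}\\
|u(t)|_p&\le CLe^{\Lambda}\qquad\text{if }\OO=\T^d,\label{eq:torus}\\
|u(t)|_\infty&\le\big(|u(s)-z(s)|_\infty+Z\big)e^{\Lambda}.\label{eq:sup}
\end{align}
The right side of \eqref{eq:sup} is finite if $s>0$, and also for $s=0$ if $u_0\in\LL^\infty$.
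\end{theorem}

The only a priori bound needed is the following maximum principle.

\begin{lemma}\label{lem:max}
If $v$ is a mild solution on $[0,T']$, then
\[
|v(t)|_\infty+Z\le\big(|v(s)|_\infty+Z\big)e^\Lambda,\qquad0\le s\le t\le T'.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reg}, $m(t)=|v(t)|_\infty$ is continuous on $(0,T']$. Fix $t>0$. If $\OO=\R^d$, then $v(t)$ vanishes at infinity, because it is Lipschitz and belongs to $\LL^p$. So on either domain there are a point $x$ and a unit vector $\mathbf e$ with $\mathbf e\cdot v(t,x)=m(t)$. The $C^1$ function $\mathbf e\cdot v(t,\cdot)$ has a maximum at $x$, and its gradient vanishes there. Therefore, at $(t,x)$,
\[
\mathbf e\cdot F(u)=\mathbf e\cdot(u\cdot\nabla)z\le(m(t)+Z)\,|\nabla z(t)|_\infty .
\]
The function $F(u)$ is bounded and jointly continuous on $[t/2,t]\times\OO$. Evaluating the Duhamel formula on $[t-\delta,t]$ at the point $x$, we find, as $\delta\searrow0$,
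\begin{align*}
m(t)&=\mathbf e\cdot\big(S_\delta v(t-\delta)\big)(x)+\delta\,\mathbf e\cdot F(u)(t,x)+o(\delta)\\
&\le m(t-\delta)+\delta\,(m(t)+Z)\,|\nabla z(t)|_\infty+o(\delta).
\end{align*}
Hence the continuous function $(m(t)+Z)\exp\big(-\int_0^t|\nabla z|_\infty\big)$ has a nonpositive upper left Dini derivative at every $t>0$, and so it is nonincreasing. This proves the claim for $s>0$.

For $s=0$ we may assume that $v(0)\in\LL^\infty$. Proposition \ref{prop:local} with $r=\infty$ and Corollary \ref{cor:uniq} show that $|F(u)|_\infty$ is integrable near $t=0$. The Duhamel formula then gives $\limsup_{s\searrow0}m(s)\le m(0)$, and we let $s\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and uniqueness.} Put $\tau_0=\eps L^{-2}$. Proposition \ref{prop:local} with $r=p$ and $K=L$ gives a mild solution with $v(0)=u_0$ on $[0,\min(\tau_0,T)]$. If $\tau_0<T$, take any $s\in(0,\tau_0]$ and put
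\[
M=\big(|v(s)|_\infty+L\big)e^\Lambda,
\]
which is finite by Lemma \ref{lem:reg}. If the solution has been constructed up to a time $t\ge s$, then $|v(t)|_\infty\le M$ by Lemma \ref{lem:max}. Proposition \ref{prop:local} with $r=\infty$ and $K=M$ therefore continues it up to $\min(t+\eps M^{-2},T)$. Finitely many steps reach $T$. The solution is strong by Lemma \ref{lem:reg} and unique by Corollary \ref{cor:uniq}.

\emph{Estimates.} Lemma \ref{lem:max} gives \eqref{eq:sup}. On the first interval $N_p(v)\le2L^{1-d/p}$. Together with \eqref{eq:double}, applied on $[0,t]$, this proves \eqref{eq:Lp} and \eqref{eq:torus} for $t\le\tau_0$. If $\tau_0<T$, then \eqref{eq:heat} and the Fubini theorem give
\[
\frac1{\tau_0}\int_0^{\tau_0}|v(t)|_\infty\,dt\le C\tau_0^{-\frac d{2p}}L^{1-\frac dp}\le CL .
\]
So $s$ can be chosen with $M\le CLe^\Lambda$. For $t\ge s$ we have $|u(t)|_\infty\le M$, which proves \eqref{eq:torus}. Such a time $t$ is reached from $0$ in $n\le2+tM^2/\eps$ steps. Using \eqref{eq:double} at each step, we get $|v(t)|_p\le2^n\big(|u_0|_p+|F(z)|_{L^1(0,t;\LL^p)}\big)$, and \eqref{eq:Lp} follows.

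\emph{Measurability.} By Theorem \ref{thm:OU}, the above applies to almost every path. Fix $t$ and replace $T$ by $t$, so that $L$ is $\mathcal F_t$-measurable. On the event $\{L\le j\}$, $j\in\mathbb N$, estimate \eqref{eq:Lp} bounds $|v|_p$ on $[0,t]$ by a nonrandom constant. On this event Proposition \ref{prop:local} applies, with $r=p$ and a nonrandom $K$, on all intervals of a nonrandom partition of $[0,t]$. On each of them $F(u)=\lim_n\Phi^n(0)$. By \eqref{eq:bil} and \eqref{eq:lin}, each iterate depends continuously on $h\in\LL^p$ and $z\in C([0,t];\HH^{2,2p})$. Induction along the partition shows that $v(t)$ is $\mathcal F_t$-measurable. Being continuous, $v$ is progressively measurable, and so is $u=v+z$.
\end{proof}

\begin{remark}
We have $Z\le C|z|_{L^\infty(0,T;\HH^{2,p})}$, so the estimates involve the same norms of $z$ as those of \cite{BGN}. In \eqref{eq:sup} the viscosity enters only through $z$. In particular, on the torus and for $u_0\in\LL^\infty$,
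\[
|u(t)|_p\le(2\pi)^{d/p}\big(|u_0|_\infty+Z\big)e^\Lambda\qquad\text{for every }\nu>0 .
\]
The dependence on $\nu$ in \eqref{eq:Lp} and \eqref{eq:torus} can be made explicit by passing to $\nu^{-1}u(t/\nu)$, which has viscosity one.
\end{remark}

\section{The form of the a priori estimates}\label{sec:est}

This section explains why Theorem \ref{thm:main} departs from the estimates printed in the February 2012 arXiv version of \cite{BGN}. Nothing above depends on it. When $z=0$, the estimate in Theorem 4.1 of that paper reads
\begin{equation}\label{eq:old1}
|u(t)|_p^p\le C|u_0|_p^p\qquad\text{on }\T^d,
\end{equation}
and it is claimed to be uniform in $\nu$. When $u_0=0$, the estimate in its Theorem 4.3 reads
\begin{equation}\label{eq:old2}
|u(t)|_p^p\le A\,|F(z)|_{L^1(0,t;\LL^p)}\qquad\text{on }\R^d,
\end{equation}
where, for fixed $t$ and $\nu$, the factor $A$ stays bounded as long as $|z|_{L^\infty(0,t;\HH^{2,p})}$ does.

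\begin{proposition}
{\rm(i)} Let $\OO=\T^d$, $d\ge2$, and $f=g=0$. Then $|u(T)|_p$ has no bound in terms of $|u_0|_p$ that is uniform in $\nu$. For each fixed $\nu$, estimate \eqref{eq:old1} fails for every $C$ independent of $u_0$.

{\rm(ii)} Estimate \eqref{eq:old2} fails in every dimension.
\end{proposition}

\begin{proof}
(i) We use the Hopf--Cole transformation in the variable $x=x_1$. Let $\rho(x)=\operatorname{dist}(x,2\pi\mathbb Z)$ and let $b$ be smooth and $2\pi$-periodic. Put $\phi=S_t(e^{-\rho/2\nu})$ and $\psi=S_t(be^{-\rho/2\nu})$. For every solution $\chi$ of the heat equation, $w=\chi/\phi$ solves $w_t=\nu w_{xx}+(2\nu\phi_x/\phi)w_x$. Hence
\[
u=\big(2\nu\phi_x/\phi,\ \psi/\phi,\ 0,\dots,0\big)
\]
solves \eqref{eq:burgers} with $u_0=(-\rho',b,0,\dots,0)$. It is bounded and $|\nabla u(t)|_\infty=O(t^{-1/2})$, so it is the strong solution. Its second component at time $T$ equals
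\[
\frac{\int_\R b(y)e^{-E(y)/2\nu}\,dy}{\int_\R e^{-E(y)/2\nu}\,dy},\qquad E(y)=\rho(y)+\frac{(x-y)^2}{2T}.
\]
Let $|x|\le\min(T,1)$. Then $y=0$ is the only global minimum point of $E$. Indeed, $E(y)-E(0)\ge y^2/2T$ for $|y|\le\pi$, while $|x-y|>|x|$ for $|y|>\pi$. So the quotient tends to $b(0)$ as $\nu\searrow0$, and the Fatou lemma gives
\[
\liminf_{\nu\searrow0}|u(T)|_p\ge c\,|b(0)|,\qquad c=c(T,d,p)>0 .
\]
We can make $b(0)$ arbitrarily large while keeping $|b|_p\le1$. This proves the first claim. The second follows because, for $\mu\ge1$, the function $\mu u(\mu t)$ is a solution with viscosity $\mu\nu$, and the factor $\mu$ cancels in \eqref{eq:old1}.

(ii) Take a nonzero $\zeta\in C_c^\infty(\R^d,\R^d)$ and $\ell\ge1$. Let $u_0=0$ and $g=0$, and choose $f$ so that $z(t,x)=t\ell^{-d/p}\zeta(x/\ell)$. As $\ell\to\infty$, the norm of $z$ in $L^\infty(0,T;\HH^{2,p})$ stays bounded, and $|F(z)|_p\le|z|_p|\nabla z|_\infty\to0$ uniformly on $[0,T]$. So the right side of \eqref{eq:old2} tends to zero. But \eqref{eq:Lp} gives $|u(T)-z(T)|_p\to0$, whence $|u(T)|_p\to T|\zeta|_p>0$.
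\end{proof}

\end{document}
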